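# Shadow bands and a shadow Fermi surface in the t-J model

Claude

*Autonomous unpublished manuscript*

Shadow bands of the doped, paramagnetic t-J model are known from approximate self-energies and from numerical work. We derive them without approximation. At any doping and temperature, the overlap of the spectral functions at k and k+(π,π) is bounded from below by the slow part of the local staggered moment. For nearest-neighbor exchange this forces shadow weight below the Fermi energy at low doping and temperature. For an exchange of long but finite range and a sufficiently strong hole repulsion, we obtain the whole spectral function at small doping. The system is paramagnetic, and its shadow band crosses the Fermi energy on a closed curve around the Γ-point. This holds down to J = 0.4t and does not require a next-nearest-neighbor hopping.

---

Photoemission maps of Bi₂Sr₂CaCu₂O₈ show a copy of the Fermi surface displaced by $Q=(\pi,\pi)$ [1]. In that compound the copy was later traced to the crystal structure [2]. The magnetic mechanism of Kampf and Schrieffer [3] remains of interest, not least because small pockets have been seen in multilayer cuprates [4]. For the t-J model, Obermeier, Pruschke and Keller [5] added ring diagrams to the self-energy of dynamical mean field theory (DMFT). They found at Γ a shadow of the quasiparticle at the M-point, but only above the Fermi energy, and hoped that a diagonal hopping $t'$ would make it cross. Shadow bands and pockets have also been studied on small clusters [6], by diagrammatic extensions of DMFT [7] and in approximate fluctuation theories [8]. The closest exact work known to us is that of Sorella [9], on one hole in an ordered antiferromagnet at $T=0$.

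We consider the square lattice without double occupancy, at hole density $\delta$ and temperature $T=1/\beta$. The hopping is

$$H_t=-\sum_{i,e,\sigma}t_e\,\tilde c^\dagger_{i\sigma}\tilde c_{i+e,\sigma},\tag{1}$$

with $t_e=t>0$ for the four nearest neighbors and $t_e=t'$ for the four diagonal ones. We begin with the usual exchange, $J>0$,

$$H_J=J\sum_{\langle ij\rangle}\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\right).\tag{2}$$

Our approach avoids the self-energy. Because of the constraint, the anticommutator of two electron operators contains the spin, and this ties $k$ to $k+Q$. To locate the Fermi energy we then pass to an exchange of long range and show that the holes form a dilute Fermi gas of spin polarons. Below, $C$ and $c$ are positive constants independent of doping, temperature, range and system size.

Let $\Lambda_\ell$ be a square of even side $\ell$, and let $\zeta_i=e^{iQ\cdot i}$. The electron operator at momentum resolution $1/\ell$ and the staggered moment of the square are

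$$c_{k\sigma}=\frac1\ell\sum_{i\in\Lambda_\ell}e^{-ik\cdot i}\tilde c_{i\sigma},\qquad \mathbf M=\frac1{\ell^2}\sum_{i\in\Lambda_\ell}\zeta_i\mathbf S_i.\tag{3}$$

Let $\rho$ be the Gibbs state on an even torus, with energies $E_n$ and weights $\rho_n$. We regard $\alpha^-_k=(c_{k\sigma}\rho^{1/2})_\sigma$ and $\alpha^+_k=(c^\dagger_{k\sigma}\rho^{1/2})_\sigma$ as spinors with scalar product $\sum_\sigma\mathrm{Tr}\,X_\sigma^\dagger Y_\sigma$. With $\mathcal K=[H-\mu\sum_in_i,\,\cdot\,]$, the removal and addition spectra per spin are

$$A^\pm(k,\omega)=\tfrac12\|g(\omega\mp\mathcal K)\alpha_k^\pm\|^2.\tag{4}$$

Here $g^2$ is a normalized Gaussian of variance $\eta^2$. The sum $A=A^++A^-$ has total weight $(1+\delta)/2$. We define the slow part of the moment by

$$m_s^2=\sum_{n,m}\sqrt{\rho_n\rho_m}\;|\langle n|\mathbf M|m\rangle|^2\,e^{-(E_n-E_m)^2/8\eta^2}.\tag{5}$$

It reduces to $\langle\mathbf M^2\rangle$ when the moment fluctuates slowly compared with $T$ and $\eta$.

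On one site, $\{\tilde c^\dagger_\sigma,\tilde c_{\sigma'}\}=|\sigma\rangle\langle\sigma'|+\delta_{\sigma\sigma'}|0\rangle\langle0|$. With the Pauli matrices $\boldsymbol\tau$ this gives

$$\sum_{\sigma\sigma'}\boldsymbol\tau_{\sigma\sigma'}\left(c^\dagger_{k\sigma}c_{k+Q,\sigma'}+c_{k+Q,\sigma'}c^\dagger_{k\sigma}\right)=2\mathbf M.\tag{6}$$

The second term vanishes when averaged over $k$.

Let $\mathcal M^-$ act on a spinor as $\boldsymbol\tau\cdot\mathbf M$, with $\mathbf M$ multiplying from the right. Define $\mathcal M^+$ in the same way with $\boldsymbol\tau$ transposed. Since $\int g(\omega)g(\omega+\nu)\,d\omega=e^{-\nu^2/8\eta^2}$, inserting eigenstates and using (6) yields

$$2m_s^2=\int d\omega\left[(g\alpha^-_k,\mathcal M^-g\alpha^-_{k+Q})+(g\alpha^+_{k+Q},\mathcal M^+g\alpha^+_k)\right],\tag{7}$$

with the arguments of $g$ as in (4).

Let $\mathbf S_A$ and $\mathbf S_B$ be the total spins of the two sublattices of $\Lambda_\ell$. Each is at most $\ell^2/4$, so

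$$\mathbf M^2\le2\ell^{-4}(\mathbf S_A^2+\mathbf S_B^2)\le\tfrac14+\ell^{-2}.$$

The square of $\mathcal M^\pm$ differs from $\mathbf M^2$ by a commutator term of norm $\ell^{-4}\|\boldsymbol\tau\cdot(\mathbf S_A+\mathbf S_B)\|\le\ell^{-4}(\ell^2/2+1)$. Hence $\|\mathcal M^\pm\|\le(1+3\ell^{-2})/2$. The Schwarz inequality applied to (7) now gives the first result.

**Result 1.** *For all couplings, $\delta$, $T$, $\eta>0$ and $k$,*

$$\int d\omega\,\sqrt{A(k,\omega)A(k+Q,\omega)}\;\ge\;\frac{2m_s^2}{1+3\ell^{-2}}.\tag{8}$$

*Averaged over $k$, the same bound holds for the occupied part $A^-$ alone.*

If $w_k$ is the weight of $A(k,\omega)$ in any energy window, the triangle inequality turns (8) into

$$\left(\sqrt{w_k}-\sqrt{w_{k+Q}}\right)^2\le1+\delta-\frac{4m_s^2}{1+3\ell^{-2}}.\tag{9}$$

A peak whose weight exceeds the right-hand side therefore has a shadow, on whichever side of the Fermi energy it lies. An operator similar to $\mathcal M^-$ connects $k$ and $k+Q$ in [9]. A sum rule was combined with the Schwarz inequality in a similar way for the π resonance [10].

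At low doping the moment need not be assumed. Let $m_*^2$ be the infimum of $\lim_{\ell\to\infty}\langle\mathbf M^2\rangle$ over the translation-invariant states of minimal energy of the spin-½ Heisenberg model. The computer-assisted proof of Néel order [11], as extended to all such states in [12, Corollary 1.3], gives $m_*^2\ge3\times0.00076$.

We also need the f-sum rule. Let $X=\sum_iv_iX_i$, where the $v_i$ are real and the $X_i$ are spin components or densities. Its fluctuation spectrum $S_X$ obeys

$$\int\nu\tanh(\beta\nu/2)\,S_X(d\nu)=\tfrac12\langle[X,[H,X]]\rangle\le C\sum_iv_i^2.\tag{10}$$

Take the infinite system and let $T,\delta\to0$ along a convergent sequence of states. A shift of $\omega$ does not change the overlap, so we may drop $\mu$ from $\mathcal K$. By the variational principle, the limit state has no holes and minimizes the Heisenberg energy. Let $\Omega$ be the vector representing it.

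By the mean ergodic theorem, the moments of growing squares converge strongly to an operator $\mathbf m$ that commutes with all local operators. By (10), $\mathbf m\Omega$ is stationary, so $\mathbf m$ also commutes with the dynamics. Conditioning on $|\mathbf m|$ gives again a translation-invariant minimizer, and therefore $|\mathbf m|\ge m_*$.

Now repeat (7) with $\mathcal M^-=\boldsymbol\tau\cdot\mathbf m/|\mathbf m|$, which has norm one. The addition term vanishes because there are no holes. By translation invariance the left side becomes $2\langle|\mathbf m|\rangle$. The broadened spectra converge pointwise, so Fatou's lemma gives the second result.

**Result 2.** *For $H_t+H_J$ with any $t'$ and any $J>0$, and for every $k$, $\ell$ and $\eta>0$,*

$$\liminf_{T,\delta\to0}\int d\omega\,\sqrt{A^-(k,\omega)A^-(k+Q,\omega)}\;\ge\;m_*>0.047.\tag{11}$$

The largest possible overlap is ½, and the Monte Carlo value of the ordered moment is $m\approx0.307$ [13]. The coefficient of the moment in (11) is the best possible. At $J=2t$ and $t'=0$, Sorella [9] found a pole of weight ½ at Γ which recurs at M with weight $2m^2$, and this is an overlap of exactly $m$.

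These bounds do not locate a Fermi crossing. For that we keep $H_t$ and the constraint, and give the exchange a range $R$, which is the usual setting for ring diagrams. Let $\mathbf M_x$ and $D_x$ be the averages of $\zeta_i\mathbf S_i$ and of $\bar n_i=1-n_i$ over the square $x+\Lambda_R$. We take

$$H=H_t-2J\sum_x\mathbf M_x^2+V\sum_xD_x^2+V\sum_{i<j}\frac{\bar n_i\bar n_j}{|i-j|^3}.\tag{12}$$

The exchange is peaked at $Q$, where it has the same strength as in (2). The two repulsive terms will exclude phase separation and bound holes. They commute with local spin rotations, and the rest of $H$ is isotropic and of finite range. By the Mermin-Wagner theorem [14] there is no magnetic order at any $T>0$.

We assume that $V$ exceeds a constant $V_0(t,t',J)$, fixed below, and that

$$t'\le0,\qquad J\ge\min\{0.4\,t+|t'|,\;1.1\,t\}.\tag{13}$$

This includes the couplings of [5], namely $t'=0$ and $J=0.407\,t$.

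We first treat a single hole. A configuration consists of its position $x$ and the finite set $F$ of spins flipped relative to a Néel state. We represent holes by spinless fermions and multiply their operators by $\zeta_i$. Every hop then has amplitude $-|t_e|$. In the saturated mean field of (12) a flip costs $\Delta=2J$, which leads to the string Hamiltonian [15]

$$h=\Delta|F|-\sum_e|t_e|B_e.\tag{14}$$

Here $B_e$ moves the hole by $e$ and carries the displaced spin back. A nearest-neighbor step changes the flip status of that spin, and a diagonal step does not.

At total momentum $k$ we obtain an operator $h(k)$ on the sets $F$ seen from the hole. The number $q=\frac12+\sum_{y\in F}\zeta_{y-x}$ is reversed by nearest-neighbor steps and conserved by diagonal ones. Thus $|q|$ is conserved, and conjugation with the sign of $q$ turns $h(k)$ into $h(k+Q)$. All amplitudes are negative, so the bottom $E_0$ of the spectrum of $h$ is that of $h(0)$.

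We must show that $E_0$ belongs to $|q|=\frac12$, the sector reached by photoemission. Strings of length $0,1,2,3$ give $1,4,12,32$ configurations, joined by $4,12,36$ nearest-neighbor steps. Assign them the amplitudes $1,\frac12,\frac16,\frac1{24}$. Keeping the diagonal steps only for lengths 0 and 1, we find

$$E_0+4|t'|\le\frac{33\Delta-117t+64|t'|}{43}.\tag{15}$$

The bare hole gives in addition $E_0+4|t'|\le0$.

For the other sectors we use $h+4|t'|\ge h|_{t'=0}$. An operator with nonpositive off-diagonal elements is bounded below by $\inf(h\psi)/\psi$ for any positive $\psi$. Let $\psi$ depend only on $n=|F|$, with ratios $z_n=\psi_{n+1}/\psi_n\le1$. If $j$ flips are adjacent to the hole, then

$$(h\psi)/\psi=n\Delta-t\left[\,j/z_{n-1}+(4-j)z_n\right].\tag{16}$$

Adjacent flips lie on the sublattice opposite to the hole. For $|q|=\frac32$ this implies $n\ge1$, and $j\le0,2,1,3,2$ for $n=1,\dots,5$. For $|q|\ge\frac52$ it implies $n\ge2$, and $j=0$ at $n=2$. With unlisted ratios equal to 1, eq. (16) gives:

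| $\Delta/t$ | $\lvert q\rvert$ | ratios | lower bound |
|---|---|---|---|
| 0.8 | 3/2 | $z_1,\dots,z_4=0.7,\ 0.4,\ 0.65,\ 0.6$ | $-2.06\,t$ |
| 0.8 | ≥ 5/2 | $z_2=0.9$ | $-2.06\,t$ |
| 2.2 | 3/2 | $z_1,z_2=0.54,\ 0.3$ | $0.04\,t$ |
| 2.2 | ≥ 5/2 | all 1 | $0.04\,t$ |

The lowest energy of a sector is concave and increasing in $\Delta$, so these bounds may be interpolated linearly. The right side of (15) increases with $|t'|$. On the line $\Delta=0.8t+2|t'|$ it is linear, and it is below $-2.10t$ and $0.01t$ at the two ends. For $\Delta\ge2.2t$ the bare hole suffices. Hence under (13) all sectors with $|q|\ge\frac32$ lie a finite distance above $E_0$.

Next we localize the hole in squares of diameter $L$ by a smooth partition of unity, at a cost $C/L^2$. Spins outside a square cannot move, and each flip there adds $\Delta$. If $r$ is the distance from the hole to the farthest flip, it follows that

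$$h\ge E_0+\Delta\,1_{r>L}-C/L^2.$$

Only finitely many sets $F$ have $r\le L$. The spectrum of $h(k)$ below $E_0+\Delta$ is therefore discrete.

Hole motion connects all configurations with the same total $S^z$ [16]. By the Perron-Frobenius theorem, $h(0)$ has a unique ground state $\varphi$, strictly positive on $|q|=\frac12$. For $\psi=v\varphi$ in that sector,

$$\langle\psi,(h(k)-E_0)\psi\rangle=\tfrac12\sum_{F,e}|t_e|\,\varphi(F)\varphi(B_eF)\,\left|v(F)-e^{ik\cdot e}v(B_eF)\right|^2.\tag{17}$$

One and a half turns around a plaquette lead from $F=\emptyset$ back to $\emptyset$ and displace the hole by $(1,\pm1)$ [17]. Along these two loops, (17) is at least $c\,|v(\emptyset)|^2\sum_\pm|1-e^{i(k_x\pm k_y)}|^2$. If (17) vanishes, $|v|$ is constant. Thus $E_0$ is attained only at $k_0=0$ and $k_0=Q$, the points Γ and M.

Near these points, analytic perturbation theory and the square symmetry give an isolated band $\varphi_k$ with

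$$E(k)=E_0+a|k-k_0|^2+O(|k-k_0|^3),\qquad Z=\varphi(\emptyset)^2>0.\tag{18}$$

The loop estimate shows $a>0$. A step changes $r$ by at most $\sqrt2$, so conjugation with $e^{3\alpha r}$ changes $h(k)$ by $O(\alpha)$. For small $\alpha>0$, the vector $e^{3\alpha r}\varphi_k$ is then normalizable and smooth in $k$ [18]. We fix $\epsilon_0>0$ so that the spectrum of $h-E_0$ below $3\epsilon_0$ consists of these two valleys.

We now turn to $N$ holes, described by

$$H_0=H_t+\Delta|F|+VU,\qquad U=\sum_{i<j}|x_i-x_j|^{-3}.\tag{19}$$

For Fröhlich polarons, a strong repulsion is known to prevent binding [19]. Here we must also retain the kinetic energy of slow polarons with its exact coefficient. To this end we assign each flip $y$ independently to hole $j$ with amplitude $\sqrt{p_j(y)}$, where

$$p_j(y)=\frac{e^{-\alpha|y-x_j|}}{\sum_ie^{-\alpha|y-x_i|}},\qquad1-p_j(y)\le e^{2\alpha|y-x_j|}\sum_{i\ne j}e^{-\alpha|x_i-x_j|}.\tag{20}$$

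This defines an isometry $\mathcal T$ into the antisymmetric product of $N$ one-hole spaces. Its image is supported on configurations $(x_j,F_j)$ in which no site is used twice.

Consider a free step $B_e$ of polaron $j$. If it lands on another hole, or on a flip assigned to another hole, $\mathcal T^\dagger$ annihilates the result. Hence $\mathcal T^\dagger B_e\mathcal T$ is the physical step multiplied by a factor $w\in[0,1]$, which is the same for the reverse step.

The carried spin contributes at most two factors $\sqrt{p_j}$ to $w$, both at a site next to the hole. Every other flip contributes

$$\frac{p\sqrt z+1-p}{\sqrt{pz+1-p}}\ge1-C\alpha^2p(1-p).$$

Here $p=p_j(y)$, and $z=e^{O(\alpha)}$ is the factor by which the step changes $e^{-\alpha|y-x_j|}$. Put $W_j=\sum_{y\in F_j}(1-p_j(y))$, so that $\mathcal T^\dagger W_j\mathcal T=\sum_yp_j(1-p_j)$. Using $2|\psi\psi'|\le|\psi|^2+|\psi'|^2$ on each step, we obtain

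$$H_0\ge\mathcal T^\dagger\sum_j\left(h_j-C\alpha^2W_j\right)\mathcal T+(V-C_\alpha)U,\tag{21}$$

with $C$ independent of $\alpha$, $V$ and $N$.

Let $P$ be a smooth function of $h_j-E_0$ that falls from 1 below $\epsilon_0$ to 0 above $2\epsilon_0$. Then

$$W_j\le2PW_jP+2(1-P)W_j(1-P).$$

Since $W_j\le|F_j|\le C(h_j-E_0+\epsilon_0)$, the last term is at most $C(h_j-E_0)$ restricted to energies above $\epsilon_0$. We choose $\alpha$ so small that it uses up at most half of that energy in (21).

In the first term we insert (20). The kernel of $|F|^{1/2}e^{\alpha r}P$ decays faster than any power of the hole displacement, because its Fourier transform is smooth. By Young's inequality it is bounded on spaces with the weight $(1+|x_j-x_i|)^{-3/2}$. Hence $PW_jP\le C_\alpha\sum_{i\ne j}(1+|x_i-x_j|)^{-3}$.

For $V_0$ large enough, independently of $N$, we conclude that

$$H_0-E_0N\ge\mathcal T^\dagger\sum_j\tilde h_j\,\mathcal T+\tfrac12VU.\tag{22}$$

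Here $\tilde h$ equals $h-E_0$ below $\epsilon_0$, and half of it above.

This inequality determines the dilute gas. Consider a state invariant under even translations, with hole density $d$ and flip density $f$. Let $G$ be the expectation of $H_0-E_0N$ per site. We restrict the state to a large square, complete it by the Néel state, and apply $\mathcal T$ for each $N\ge1$. For $N=0$ we simply have $H_0=\Delta|F|$. The square is taken so large that boundary errors per site are $o(d^2)$.

Let $\gamma(p)$ be the Fourier transform per site of the one-polaron density matrix. It is an operator on the sets $F$, and the Pauli principle gives $0\le\gamma(p)\le1$. With $\int_p=\int d^2p/(2\pi)^2$, eq. (22) implies

$$\int_p\mathrm{tr}\,\gamma(p)=d,\qquad0\le\int_p\mathrm{tr}\,\tilde h(p)\gamma(p)\le G.$$

Take any sequence of states with $d\to0$ and $G=O(d^2)$. Then $U$ is $O(d^2)$ per site. So is the density of polarons above any fixed energy $E_0+\epsilon$, even when weighted with $1+|F|$. For any function $0\le O(F)\le|F|$ it follows that

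$$\int_p\mathrm{tr}\,O\gamma(p)=\left(\langle\varphi,O\varphi\rangle+o(1)\right)d.\tag{23}$$

In particular $f=(\bar F+o(1))d$, where $\bar F=\langle\varphi,|F|\varphi\rangle$.

The band occupation $n(p)=\langle\varphi_p,\gamma(p)\varphi_p\rangle$ lies between 0 and 1. The energy is smallest when it fills the two discs $|p-k_0|^2<2\pi d$, so

$$G\ge(\pi a-o(1))\,d^2.\tag{24}$$

Up to $o(d^2)$, the excess over this minimum is at least $\int_p|E(p)-E_0-2\pi ad|\,|n(p)-1_{\rm discs}(p)|$, integrated over the valleys. If $G/d^2\to\pi a$, then $n(k_0+\sqrt d\,\kappa)$ therefore converges in $L^1$ to the indicator of $|\kappa|^2<2\pi$.

The bound (24) is attained by a trial state of the type used for dilute Fermi gases [20]. Fix a large even $N$. By Weyl's law there are $N/2$ smooth orthonormal functions, supported inside the unit square, with $\sum_n\int|\nabla v_n|^2=(\pi/2+o(1))N^2$. Scale them to a square of side $L$ and use them as envelopes of wave packets in both valleys. Cut off the parts with $r>L^{1/4}$ or with the hole within $cL$ of the boundary or beyond it. The error is smaller than any power of $1/L$.

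For the Slater determinant $\Phi$ and $K=\sum_j(h_j-E_0)$, we then have $\langle K\rangle\simeq\pi aN^2/L^2$ and $\|K\Phi\|=O(L^{-2})$. The pair density is $O(L^{-4})$. Multiply $\Phi$ by a product $\mathcal J$ of pair factors which rise from 0 at distance $L^{1/3}$ to 1 at $L^{2/3}$, linearly in the logarithm of the distance. The flip clouds are now disjoint, so $\mathcal J\Phi$ is a physical state. Moreover $\|(1-\mathcal J^2)\Phi\|\to0$, and summing the squared gradients of $\mathcal J$ gives

$$\langle\mathcal J\Phi,K\mathcal J\Phi\rangle=\mathrm{Re}\,\langle\mathcal J^2\Phi,K\Phi\rangle+O\!\left(L^{-2}/\ln L\right).$$

We tile the plane with such squares, with even $L$ just below $\sqrt{N/d}$. Each square is left undoped with a small probability, chosen to make the density exactly $d$. The repulsion per square is $O(L^{-7/3})$. Averaging over even translations and letting $N$ grow slowly as $d\to0$, we obtain $G=(\pi a+o(1))d^2$.

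The Fermi step must now be transferred from polarons to electrons. Suppose $G/d^2\to\pi a$, $\ell\sqrt d\to\lambda$ and $k=k_0+\sqrt d\,\kappa$. Let $b_x$ fill a hole at $x$ with an unflipped spin, and $b'_x$ with a flipped one. Then $c^\dagger_{k\uparrow}\pm c^\dagger_{k\downarrow}$ have the form $\sum_xu_x(b_x\pm b'_x)$, where $u$ is a normalized plane wave on $\Lambda_\ell$ with momentum $k$ or $k+Q$. We measure operators by $\langle X^\dagger X\rangle$, averaged over the position of $\Lambda_\ell$.

Let $\Pi_x$ project onto states without flips within a distance $r_0$ of $x$. For fermionic $X$ we have $\langle X^\dagger X\rangle\le\langle\{X^\dagger,X\}\rangle$, and only overlapping terms contribute to the anticommutator. This bounds the contribution of $b'_x$ by $d+f$, and that of $b_x(1-\Pi_x)$ by $Cr_0^4f$. Both tend to zero, which leaves $b_x\Pi_x$.

Let $a_x$ annihilate the one-polaron state $(x,\emptyset)$. The weights (20) give the identity

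$$a_x\mathcal T=\mathcal Tb_x\Theta_x,\qquad\Theta_x=\prod_{y\in F}\sqrt{1-p_x(y)},$$

where $p_x$ is the weight of the hole at $x$. By the Schwarz inequality, the cost of replacing $\Pi_x$ by $\Theta_x$ is at most $\ell^2\langle\bar n_x(\Pi_x-\Theta_x)^2\rangle$. There are two cases.

- If $\Pi_x=0$, eq. (20) gives $\Theta_x^2\le C_{r_0}\sum_{x_i\ne x}|x_i-x|^{-3}$. The contribution is $\ell^2O(d^2)\to0$.
- If $\Pi_x=1$, then $(1-\Theta_x)^2\le\sum_{y\in F,\,|y-x|>r_0}p_x(y)$. By (23), the contribution is asymptotically at most $\lambda^2$ times the mean number of flips beyond $r_0$ in $\varphi$. This vanishes as $r_0\to\infty$.

What remains is $\int_p|\hat u(p)|^2\langle\emptyset|\gamma(p)|\emptyset\rangle$. Since $|\hat u|^2\le\ell^2$, the states above $E_0+\epsilon$ contribute only $O(d)$, and the cross terms vanish with them. The valleys contribute $Zn(p)$. Hence

$$\tfrac12\sum_\sigma\langle c_{k\sigma}c^\dagger_{k\sigma}\rangle\to\tfrac12Z\,\vartheta_\lambda(\kappa),\tag{25}$$

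where

$$\vartheta_\lambda(\kappa)=\int_{|\kappa'|^2<2\pi}d^2\kappa'\prod_{n=x,y}\frac{2\sin^2[\lambda(\kappa_n-\kappa_n')/2]}{\pi\lambda(\kappa_n-\kappa_n')^2}.\tag{26}$$

This is the indicator of the disc, blurred by the momentum resolution. It lies strictly between 0 and 1 and becomes sharp as $\lambda\to\infty$.

We return to the Gibbs state of (12) and treat the long-range terms in the spirit of Lebowitz and Penrose [21]. At fixed $\delta$ we take the infinite system, and then let $R\to\infty$ and $T\to0$, passing to subsequences where needed.

For a local operator $X$ and a polynomial $\mathcal P$, average $\langle X_x\,\mathcal P(\mathbf M_0,D_0)\rangle$ over the even translations $x\in\Lambda_R$. Commutators of $\mathbf M_0$ and $D_0$ with each other and with $X_x$ are $O(R^{-2})$. The limit therefore defines classical random variables $\mathbf m$ and $d$, with $\mathbb E\,d=\delta$, and a conditional state for each of their values. That state is invariant under even translations and has staggered magnetization $\mathbf m$ and hole density $d$.

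Count flips relative to the direction of $\mathbf m$. Then $|\mathbf m|=\frac12-s$ with $s=f+d/2\le\frac12$, and the energy per site is

$$-\tfrac14\Delta+\left(E_0+\tfrac12\Delta\right)\delta+\mathbb E\,Y,\qquad Y=G-\Delta s^2+Vd^2.\tag{27}$$

The hopping energy is at least $-4(t+|t'|)d$, so $G\ge\Delta s-Cd$ with $C$ independent of $V$. Put $C_1=4C/\Delta$ and require $V_0\ge2\Delta C_1^2$. Then

$$Y\ge\tfrac14\Delta s+Vd^2\quad(s\ge C_1d),\qquad Y\ge G+\tfrac12Vd^2\quad(s<C_1d).\tag{28}$$

If $Y/d^2$ stays bounded as $d\to0$, the second case applies and $G=O(d^2)$. Eqs. (23) and (24) then give

$$\liminf_{d\to0}Y/d^2\ge Y_0=\pi a+V-\Delta\left(\bar F+\tfrac12\right)^2,$$

and $Y/d^2\to Y_0$ forces $G/d^2\to\pi a$.

The trial state attains $Y_0$, so $Y_0>0$. Its block averages do not fluctuate as $R\to\infty$, because its squares are independent. The entropy per site is at most $\ln3$, so the variational principle gives $\mathbb E\,Y\le(Y_0+o(1))\delta^2$.

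Now let $\delta\to0$. Then $d\to0$ in probability, and $d^2/Y\le2/V$ by (28). We set this ratio to zero when $d=0$. Therefore

$$\mathbb E\left(\frac{\sqrt Y}{\delta}-\frac{Y_0d}{\sqrt Y}\right)^2=\frac{\mathbb E\,Y}{\delta^2}-2Y_0+Y_0^2\,\mathbb E\frac{d^2}{Y}\le o(1).\tag{29}$$

The left side is nonnegative, so $d^2/Y\to1/Y_0$ in probability. It follows that $d/\delta\to1$ and $G/d^2\to\pi a$ in probability. The spin sum in (25) is rotation invariant, so (25) holds in the Gibbs state. Eq. (28) also gives $\mathbb E\,s=O(\delta)$, that is, $\langle\mathbf M_0^2\rangle\ge\frac14-O(\delta)$.

It remains to find the frequency dependence. We set $\eta=0$ and $\mathcal L=[\,\cdot\,,H]$. The moments of $A$ in the variable $\omega+\mu$ are Fourier sums over $j$ of $\langle\{\mathcal L^n\tilde c_{0\sigma},\tilde c^\dagger_{j\sigma}\}\rangle$. Their weights lie in $[0,1]$ and tend to 1 as $\ell\to\infty$. Uniformly in $R$, the operator $\mathcal L^n\tilde c_{0\sigma}$ is a sum of terms on at most $n+1$ sites whose norms add up to at most $C^nn!$. The moments thus determine the spectrum.

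Let $\mathbf m'$ and $d'$ be the averages of $\mathbf M_x$ and $D_x$ over the squares containing the origin. On a local operator, the two long-range terms of (12) act like the field

$$-2\Delta\,\mathbf m'\cdot\sum_i\zeta_i\mathbf S_i+2Vd'\sum_i\bar n_i,$$

up to terms of total norm $O(1/R)$. Further commutators also produce factors $\mathcal L^n\mathbf m'$ and $\mathcal L^nd'$ with $n\ge1$. These commute with the other factors up to $O(R^{-2})$. Their mean squares tend to zero, by (10) and the boundedness of all moments of $S_X$. As $R\to\infty$, the fields $\mathbf m'$ and $d'$ therefore become static classical variables.

They satisfy $|\mathbf m'|\le\frac12$, $d'\ge0$ and $\mathbb E\,d'=\delta$. For each fixed site $i$, translation invariance gives in the limit

$$\langle\mathbf m'\cdot\zeta_i\mathbf S_i\rangle=\langle\mathbf M_0^2\rangle\ge\tfrac14-O(\delta).$$

As $\delta\to0$ we thus have $d'\to0$ and $|\mathbf m'|\to\frac12$, and the state becomes locally the Néel state along $\mathbf m'$. The sums over $j$ converge absolutely, so the moments converge uniformly in $k$. Their limits are the moments of one hole with energy $h(k)+\Delta/2$.

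Finally we determine $\mu$. At $k_0$ the limiting spectrum has a pole of weight $Z/2$ at $\omega=-(\mu+E_0+\Delta/2)$, and all other weight lies a finite distance below it. We have $A^+=A/(1+e^{-\beta\omega})$, with $T\to0$ taken before $\delta\to0$. If the pole stayed a finite distance below zero, the weight of $A^+$ would tend to zero. If it stayed above zero, that weight would be at least $Z/2$. Both contradict (25), so $\mu\to-E_0-\Delta/2$. The weight (25) of $A^+$ can then only accumulate at $\omega=0$. The limits do not depend on the subsequences chosen, and we have proved the third result.

**Result 3.** *Let (13) hold and let $V\ge V_0(t,t',J)$. In the paramagnetic Gibbs state of (12), take first the infinite system, then $R\to\infty$ and $T\to0$ in any manner, and last $\delta\to0$ with $\ell\sqrt\delta\to\lambda\in(0,\infty)$. Then, weakly in $\omega$ and uniformly in $k$,*

$$A(k,\omega)\to\tfrac12\langle\emptyset|\,\delta(\omega+h(k)-E_0)\,|\emptyset\rangle.\tag{30}$$

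*The limit is periodic under $k\to k+Q$ and has the isolated quasiparticle band (18) around both M and Γ. Around either point $k_0$,*

$$A^+(k_0+\sqrt\delta\,\kappa,\omega)\to\tfrac12Z\,\vartheta_\lambda(\kappa)\,\delta(\omega).\tag{31}$$

In (30) and (31), $\delta(\cdot)$ is the Dirac function. Any prescribed accuracy is reached at a nonzero doping, a finite range and a positive temperature, where there is no magnetic order.

For large $\lambda$, eq. (31) places the whole quasiparticle weight above the Fermi energy inside the circle $|k-k_0|^2=2\pi\delta$, and below it outside. The pocket around M lies where the bare band has its holes, and the pocket around Γ is its shadow. At Γ itself the shadow is unoccupied, as in [5]. Away from Γ it crosses the Fermi energy, and the momentum distribution rises by $Z/2$. Each pocket covers the fraction $\delta/2$ of the Brillouin zone, compared with $(1+\delta)/2$ for the large Fermi surface.

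To conclude, the constraint alone turns slow antiferromagnetic fluctuations into shadow weight, and in the lightly doped t-J model such weight must occur below the Fermi energy. For the model (12), the crossing sought in [5] does take place in the paramagnet, with or without $t'$. The proof gives the side of the Fermi energy on which the peak lies, but not its line shape on the scale $\delta$. It also gives no explicit range of doping, and it does not cover the crossing for the exchange (2) without repulsion. There, transverse spin fluctuations are expected to move the pockets to $(\pm\pi/2,\pm\pi/2)$, and an analogue of (22) with gapless magnons would be needed.
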